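\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\pd}{\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\Da}{D_t^{\alpha}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title[Exact data spaces for weak solutions]{Exact data spaces for weak solutions of non-homogeneous initial boundary value problems for fractional diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

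\begin{document}

\begin{abstract}
We determine all Dirichlet or Neumann data for which the weak solution of a time fractional diffusion equation of order $\alpha\in(0,2)$ belongs to $L^r(0,T;D(A^{-\kappa}))$, where $A$ is the elliptic part. The criterion is the $L^r$-integrability of an explicit square function of the boundary data. It does not depend on the coefficients. It holds for every $r\in[1,\infty)$, including $r=1$, and for every $\kappa$ that allows non-zero data. For $r>1$ we identify the resulting space, whose nature changes at the spatial order $-2$. We also give the exact spaces of initial values, and the exact loss of regularity for Sobolev data when $r=1$ or $r=\infty$. In particular, we decide when the $\varepsilon$-loss in a theorem of Kian and Yamamoto can be removed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Settings}
Throughout, $\Omega\subset\R^d$ is a bounded domain, $d\ge2$, $0<T<\infty$, and
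\[
\cA v=-\sum_{i,j=1}^d\pd_{x_i}(a_{i,j}\pd_{x_j}v)+qv .
\]
The matrix $(a_{i,j}(x))$ is real, symmetric and uniformly positive definite. The potential $q(x)$ and the density $\rho(x)$ lie between two positive constants. We write $\tau_0v=v|_{\pd\Omega}$ and $\tau_1v=\sum_{i,j}\nu_ia_{i,j}\pd_{x_j}v|_{\pd\Omega}$, with $\nu$ the outward normal. For $\alpha\in(0,2)$ and $\chi\in\{0,1\}$ we study the problem
\begin{equation}\label{ibvp}
\left\{\begin{aligned}
(\rho\,\pd_t^\alpha+\cA)u&=F&&\text{in }(0,T)\times\Omega,\\
\tau_\chi u&=f&&\text{on }(0,T)\times\pd\Omega,\\
\pd_t^iu(0,\cdot)&=u_i&&\text{in }\Omega,\quad 0\le i<\alpha,
\end{aligned}\right.
\end{equation}
where $\pd_t^\alpha$ is the Caputo derivative. The heat equation, $\alpha=1$, is allowed. We fix an integer $k\ge1$ and assume
\begin{equation}\tag{$R_k$}
\pd\Omega\text{ is of class }\mathcal C^{2k},\qquad a_{i,j}\in\mathcal C^{2k-1}(\overline\Omega),\qquad \rho,q\in W^{2k-2,\infty}(\Omega).
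\end{equation}
Let $A$ be the operator $\rho^{-1}\cA$ in $L^2(\Omega;\rho\,dx)$ with domain $\{v\in H^2(\Omega):\tau_\chi v=0\}$. It is self-adjoint and has compact resolvent, and its first eigenvalue $\lambda_1$ is positive. To a real parameter $\theta$ we attach the numbers
\begin{equation}\label{param}
\kappa=\frac\theta2-\frac14,\qquad \sigma=\theta+\chi,\qquad \eta=\frac32-\chi,\qquad\text{so that}\quad 2\kappa+2=\sigma+\eta .
\end{equation}
We always suppose that $\kappa\le k-1$. Our aim is to find necessary and sufficient conditions on the data for $u\in L^r(0,T;D(A^{-\kappa}))$.

\subsection{Motivations and earlier results}
Rough boundary values occur in boundary control and in inverse problems for anomalous diffusion. For $\alpha=1$ and $r=2$ they are treated by the transposition method of Lions and Magenes \cite{LM}. For $\alpha<1$, Hilbert space results were obtained by Kemppainen and Ruotsalainen \cite{KR} with layer potentials, and by Yamamoto \cite{Y} by transposition.

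The closest work is that of Kian and Yamamoto \cite{KY}, whose smoothness assumption implies $(R_k)$ with $\kappa\le k-1$. Let $\alpha\ne1$, $\theta\ge\frac12$, $1\le r<\infty$, and put $b_i=(i+1/r)/\alpha$. Their main result \cite[Theorem 1.3]{KY} concerns data
\begin{equation}\label{KYdata}
\begin{gathered}
f\in L^r(0,T;H^{-\sigma}(\pd\Omega)),\qquad \rho^{-1}F\in L^r(0,T;D(A^{-1-\kappa})),\\
u_i\in D(A^{-\kappa-\min(1,b_i)}).
\end{gathered}
\end{equation}
(We take the space for $F$ from their estimates, and we include the condition $u_i\in D(A^{-1-\kappa})$ from their definition of solution.) It states that \eqref{ibvp} has a unique weak solution and that
\begin{equation}\label{KYconc}
u\in L^r(0,T;D(A^{-\kappa-\varepsilon}))\quad\text{for every }\varepsilon>0 .
\end{equation}
They reach $\varepsilon=0$ when $r=2$, $\rho=1$ and the initial values vanish.

Necessary and sufficient conditions are known for strong solutions when $1<r<\infty$: see Zacher \cite{Z1,Z2} for fractional equations, and Denk, Hieber and Pr\"uss \cite{DHP} for $\alpha=1$. Sharp spaces of initial values are studied in \cite{Z1,KW}. For $\alpha=1$, weights in the distance to the boundary give optimal results for boundary data of small positive smoothness \cite{LV,DR}. Solvability for data of negative smoothness is proved in \cite{Hu} and, for elliptic problems with a parameter, in \cite{DPRS}. At $r=1$, Ogawa and Shimizu \cite{OS} characterize the data of strong solutions of parabolic problems in a half-space. They work in Besov spaces with summation index $1$. In Hilbert spaces, maximal regularity with respect to the source term fails at $r=1$ and at $r=\infty$ \cite{GD,Ba}.

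\subsection{Definition of solutions}
We write $X_s=D(A^{s/2})$ for $s\in\R$, the spaces of negative order being defined by duality. We fix a self-adjoint operator $L\ge1$ in $L^2(\pd\Omega)$ with $D(L^k)=H^{2k}(\pd\Omega)$. Such an operator exists \cite[Chapter 1, \S2.1]{LM}, and for a smooth boundary one may take $L=1-\Delta_{\pd\Omega}$. By interpolation and duality, $Y_s:=D(L^{s/2})=H^s(\pd\Omega)$ for $|s|\le2k$. We use the spectral projections
\[
P_0=\one_{(0,1]}(A),\qquad P_j=\one_{(4^{j-1},4^j]}(A)\quad(j\ge1),\qquad S_j=\one_{[1,4^j]}(L)\quad(j\ge0).
\]
Let $\gamma=-(-1)^\chi\tau_{1-\chi}$. This operator maps $X_{2k}$ into $Y_{2k-\eta}$, and we denote its adjoint by $B:Y_{\eta-2k}\to X_{-2k}$.

The optimal boundary data are distributions in time. For a Hilbert space $Z$, let $\cD(Z)$ be the space of distributions on $(-\infty,T)$ of the form $\pd_t^ng$, where $n\ge0$ and $g\in L^1(0,T;Z)$ is extended by zero. Fix $\phi_0\in(\alpha\pi/2,\pi)$ and let $\cS=\{z\ne0:|\arg z|<\phi_0\}$. A \emph{symbol} is a holomorphic function $N$ on $\cS$, with values in the bounded operators from $Z$ to a Hilbert space $Z'$, which is polynomially bounded for $|z|\ge1$. For large $n$, the function $p^{-n}N(p^\alpha)$ is the Laplace transform of a continuous kernel $K$ supported in $[0,\infty)$. We define
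\[
N(\Da):\cD(Z)\to\cD(Z'),\qquad N(\Da)g=\pd_t^n(K*g).
\]
This is the usual operational calculus, in which products of symbols correspond to compositions. The symbol $z$ gives the Riemann--Liouville derivative $\Da$. The symbol $(z+\lambda)^{-1}$ gives the convolution with $e_\lambda(t)=t^{\alpha-1}E_{\alpha,\alpha}(-\lambda t^\alpha)$, where $E_{\alpha,b}$ is the Mittag-Leffler function.

\begin{defn}\label{def}
Let $f\in\cD(Y_{\eta-2k})$, $\rho^{-1}F\in\cD(X_{-2k})$ and $u_i\in X_{-2k}$. A weak solution of \eqref{ibvp} is an element $u\in\cD(X_{2-2k})$ such that
\[
\Da\Big(u-\sum_{0\le i<\alpha}t^iu_i\Big)+Au=\rho^{-1}F+Bf .
\]
\end{defn}

Since $(z+A)^{-1}$ is a symbol, there is exactly one weak solution:
\begin{equation}\label{rep}
u=(\Da+A)^{-1}(\rho^{-1}F+Bf)+\sum_{0\le i<\alpha}t^iE_{\alpha,i+1}(-t^\alpha A)u_i .
\end{equation}
For data \eqref{KYdata} this is the solution of \cite{KY}, whose definition prescribes the Laplace transform of the right-hand side of \eqref{rep}.

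\subsection{Well-posedness for weak solutions}
For $f\in\cD(Y_{\eta-2k})$ we set
\begin{equation}\label{G}
g_j=(\Da+4^j)^{-1}S_jf,\qquad \cG_\sigma f(t)=\Big(\sum_{j\ge0}4^{j(2-\sigma)}\norm{g_j(t)}_{L^2(\pd\Omega)}^2\Big)^{1/2}.
\end{equation}
The statement $\cG_\sigma f\in L^r(0,T)$ includes the requirement that each $g_j$ be a function. The notation $\asymp$ stands for two-sided bounds with constants independent of the data. Our main result is the following.

\begin{thm}\label{t1}
Let $\alpha\in(0,2)$, $\chi\in\{0,1\}$ and $1\le r<\infty$, and assume $(R_k)$ with $\kappa\le k-1$. Let $u$ be the weak solution with $f\in\cD(Y_{\eta-2k})$, $F=0$ and zero initial values.

\noindent{\rm(i)} If $\sigma>0$, then $u\in L^r(0,T;D(A^{-\kappa}))$ if and only if $\cG_\sigma f\in L^r(0,T)$, and
\begin{equation}\label{main}
\norm{u}_{L^r(0,T;D(A^{-\kappa}))}\asymp\norm{\cG_\sigma f}_{L^r(0,T)} .
\end{equation}
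{\rm(ii)} If $\sigma\le0$, then $u\in L^r(0,T;D(A^{-\kappa}))$ only when $f=0$.
\end{thm}

For $r>1$ the square function can be replaced by a single operator. For $z\in\cS$ and $\xi\ge1$ let
\[
M_\sigma(z,\xi)=\begin{cases}(z+\xi)^{-\sigma/2},&0<\sigma<2,\\
(z+\xi)^{-1}\big(\log(e+\sqrt{z/\xi}\,)\big)^{1/2},&\sigma=2,\\
\xi^{1-\sigma/2}(z+\xi)^{-1},&\sigma>2.\end{cases}
\]

\begin{thm}\label{t2}
Let $\sigma>0$ and $1<r<\infty$. Then $\cG_\sigma f\in L^r(0,T)$ if and only if $M_\sigma(\Da,L)f\in L^r(0,T;L^2(\pd\Omega))$, and the two norms are equivalent. The set of these $f$ is
\begin{align*}
&L^r(0,T;H^{-\sigma}(\pd\Omega))+D_t^{\alpha\sigma/2}L^r(0,T;L^2(\pd\Omega))&&\text{if }0<\sigma<2,\\
&L^r(0,T;H^{-\sigma}(\pd\Omega))+\Da L^r(0,T;H^{2-\sigma}(\pd\Omega))&&\text{if }\sigma>2 .
\end{align*}
For $\sigma=2$ it is a proper subspace of $L^r(0,T;H^{-2}(\pd\Omega))+\Da L^r(0,T;L^2(\pd\Omega))$.
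\end{thm}

Next we keep the Sobolev data of \eqref{KYdata} and look for the best space for the solution. Let $w=(w_j)_{j\ge0}$ be a positive sequence such that $w_{j+1}/w_j$ is bounded above and away from zero. Let $X^w$ be the Hilbert space with norm $\norm v_w^2=\sum_jw_j^2\norm{P_jv}^2_{D(A^{-\kappa})}$. The space in \eqref{KYconc} corresponds to $w_j=4^{-j\varepsilon}$.

\begin{thm}\label{t3}
Let $\sigma>0$ and $1\le r\le\infty$, and let the initial values vanish. The estimate
\begin{equation}\label{west}
\norm u_{L^r(0,T;X^w)}\le C\big(\norm f_{L^r(0,T;H^{-\sigma}(\pd\Omega))}+\norm{\rho^{-1}F}_{L^r(0,T;D(A^{-1-\kappa}))}\big)
\end{equation}
holds for all $f$ and $F$ if and only if
\[
\sup_jw_j<\infty\quad\text{when }1<r<\infty,\qquad\qquad\sum_jw_j^2<\infty\quad\text{when }r\in\{1,\infty\}.
\]
These conditions remain necessary if only $F=0$ is considered.
\end{thm}

For example, at $r=1$ and $r=\infty$ it suffices to lose the factor $(\log(e+A))^{b}$ exactly when $b>\frac12$.

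We turn to the initial values. For $b>0$ let $\cI_b$ be the space of those $v\in X_{-2k}$ for which the following norm is finite, where $v_j=\norm{P_jv}_{D(A^{-\kappa})}$:
\[
\norm v_{\cI_b}=\begin{cases}\norm{(4^{-jb}v_j)_j}_{\ell^r},&b<1,\\
\big\|\big((\sum_{l\ge j}4^{-2l}v_l^2)^{1/2}\big)_j\big\|_{\ell^r},&b=1,\\
\norm v_{D(A^{-1-\kappa})},&b>1.\end{cases}
\]

\begin{thm}\label{t4}
Let $\alpha\ne1$, $1\le r<\infty$, $f=0$ and $F=0$. Then $u\in L^r(0,T;D(A^{-\kappa}))$ if and only if $u_i\in\cI_{b_i}$ for $0\le i<\alpha$, and
$\norm u_{L^r(0,T;D(A^{-\kappa}))}\asymp\sum_i\norm{u_i}_{\cI_{b_i}}$.
\end{thm}

\begin{cor}\label{cor}
Let $\alpha\ne1$ and $\sigma>0$. For $1<r<\infty$ the weak solution satisfies
\[
\norm u_{L^r(0,T;D(A^{-\kappa}))}\le C\Big(\norm{\cG_\sigma f}_{L^r(0,T)}+\norm{\rho^{-1}F}_{L^r(0,T;D(A^{-1-\kappa}))}+\sum_i\norm{u_i}_{\cI_{b_i}}\Big).
\]
For $1\le r<\infty$, conclusion \eqref{KYconc} holds with $\varepsilon=0$ for all data \eqref{KYdata} exactly in the following cases.

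\noindent{\bf Case $\alpha\in(0,1)$:} either $1<r<1/\alpha$, or $r\ge2$ and $r>1/\alpha$.

\noindent{\bf Case $\alpha\in(1,2)$:} $r\ge2$ and $r\ne1/(\alpha-1)$.
\end{cor}

\subsection{Comments about the results}
Theorem \ref{t1} replaces the sufficient condition of \cite{KY} on $f$ by a necessary and sufficient one. It has no loss of regularity, covers all the exponents $r$ of \cite{KY}, and needs no additional smoothness. It also extends the range $\theta\ge\frac12$ to $\theta>-\chi$, which is optimal by (ii). The admissible class depends only on $\pd\Omega$, $\alpha$, $\sigma$, $r$ and $T$.

For $\sigma<2$, Theorem \ref{t2} gives the anisotropic space that one expects from duality with strong solutions, as in \cite{LM}. That description stops at $\sigma=2$, where a logarithm appears. Beyond this value the admissible order in time stays equal to $-\alpha$.

To our knowledge, Theorems \ref{t1} and \ref{t2} in this generality and the endpoint part of Theorem \ref{t3} are new, even for $\alpha=1$. On the other hand, the sufficiency in Theorem \ref{t3} for $1<r<\infty$ follows directly from maximal $L^r$-regularity \cite{Z1}. Likewise, for $b_i<1$ the spaces in Theorem \ref{t4} are real interpolation spaces of the kind found in \cite{Z1,KW}. We include these parts to obtain the full classification of Corollary \ref{cor}. We do not determine the exact class of boundary data for $r=\infty$.

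The main difficulty is the case $r=1$, where no multiplier theorem is available. We compare $u(t)$ with $(g_j(t))_j$ at the same instant, using operators that do not act on the time variable. Polynomial interpolation of the resolvent makes the errors of this comparison strongly smoothing in time. They can then be bounded by maximal functions with an exponent below one. This last device is adapted from the theory of Hardy and Triebel--Lizorkin spaces \cite{ST,Ry}.

\subsection{Outline}
Section 2 contains four lemmas. Theorem \ref{t1} is proved in Section 3 and Theorem \ref{t2} in Section 4. Section 5 contains the remaining proofs.

\section{Preliminary lemmas}

We write $\lesssim$ for an inequality up to a constant that is independent of the data, of the dyadic indices and of the parameters $\mu$ and $z$. Norms without a subscript are those of $X_0$ or $Y_0$, or operator norms between these spaces.

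\subsection{Elliptic lemmas}
By $(R_k)$ and \cite[\S2.4.2 and Theorem 2.5.1.1]{Gr}, the map
\begin{equation}\label{ell}
(\cA,\tau_\chi):H^{n+2}(\Omega)\to H^n(\Omega)\times H^{n+\frac32-\chi}(\pd\Omega)
\end{equation}
is an isomorphism for all integers $0\le n\le2k-2$. By interpolation, $X_s\subset H^s(\Omega)$ for $0\le s\le2k$. The first lemma shows that the trace estimate persists slightly beyond $s=2k$. This is what allows us to include the case $\kappa=k-1$.

\begin{lem}\label{l1}
There is $\beta_0\in(0,\frac14]$ such that, for $\eta<s\le2k+\beta_0$ and $\mu\ge0$,
\begin{equation}\label{trace}
\begin{aligned}
\norm{(\mu+L)^{(s-\eta)/2}\gamma v}&\le C_s\norm{(\mu+A)^{s/2}v},\\
\norm{(\mu+A)^{-s/2}Bh}&\le C_s\norm{(\mu+L)^{(\eta-s)/2}h}.
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
The second estimate is dual to the first. The multiplicative trace inequality $\norm{\gamma v}\lesssim\norm v_{H^2}^{\eta/2}\norm v^{1-\eta/2}$ gives $\norm{\gamma P_j}\lesssim2^{j\eta}$. Hence, for $\mu\ge1$,
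\[
\norm{\gamma v}\lesssim\sum_j2^{j\eta}(\mu+4^j)^{-s/2}\norm{(\mu+A)^{s/2}v}\lesssim\mu^{(\eta-s)/2}\norm{(\mu+A)^{s/2}v}.
\]
It remains to show that $\gamma:X_s\to Y_{s-\eta}$ is bounded. For $s\le2k$ this is the classical trace theorem.

For $|\beta|\le\frac14$ and an integer $0\le n\le2k$, let $W^n_\beta$ be the space of functions whose derivatives of order at most $n$ lie in $L^2(\Omega;\operatorname{dist}(x,\pd\Omega)^{-2\beta}dx)$. We use three known facts.
\begin{enumerate}
\item[(a)] For $n\ge1$, $\tau_0$ maps $W^n_\beta$ boundedly into $H^{n-\frac12+\beta}(\pd\Omega)$ \cite[\S2.9.2]{Tr}.
\item[(b)] $H^\beta(\Omega)\subset W^0_\beta$ for $\beta\ge0$, by Hardy's inequality \cite[\S1.4.4]{Gr}.
\item[(c)] For fixed $n$, the spaces $W^n_\beta$ form a complex interpolation scale in $\beta$.
\end{enumerate}
For (c), local charts and reflection make these spaces retracts of finite products of $W^{n,2}(\R^d;|x_d|^{-2\beta})$, with maps independent of $\beta$. Since the weight is in the Muckenhoupt class $A_2$, the latter space equals $(1-\Delta)^{-n/2}L^2(\R^d;|x_d|^{-2\beta})$ \cite[\S\S3 and 5]{LMV}. The Stein--Weiss theorem \cite[Theorem 5.5.3]{BL} then applies.

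By (a), the map $(\cA,\tau_\chi):W_\beta^{n+2}\to W^n_\beta\times H^{n+\frac32-\chi+\beta}(\pd\Omega)$ is bounded for $n\le2k-2$. By \eqref{ell} it is invertible for $\beta=0$. \v Sne\u\i berg's theorem \cite{Sn} says that an operator which is bounded between two complex interpolation scales is invertible for an open set of interior parameters. So the map is invertible for $|\beta|\le\beta_0$, with some $\beta_0>0$. For $0\le\beta\le\beta_0$ it follows that $A^{-1}$ maps $W^n_\beta$ into $W^{n+2}_\beta$. With (b) this gives $X_{2k+\beta}=A^{-k}X_\beta\subset W_\beta^{2k}$, and (a) finishes the proof.
\end{proof}

The next lemma recovers $h$ from $Bh$, and separates $Bh$ from $ABh,\dots,A^{k-1}Bh$.

\begin{lem}\label{l2}
There are $\beta\in(0,\beta_0]$ and $c_0\in(0,1)$ with the following property. Put
\[
m=2k+\beta,\qquad\ell=m-\eta,\qquad\Pi_j=\one_{(c_04^j,\infty)}(A).
\]
For $j\ge0$ and $0\le i<k$ there is an operator $R_{j,i}:X_{-m}\to Y_0$ such that
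\begin{gather}
R_{j,i}(4^{-j}A)^nBh=\delta_{in}S_jh,\qquad 0\le n<k,\quad h\in Y_{2n-\ell},\label{R1}\\
\norm{R_{j,i}x}\lesssim2^{j\ell}\norm{A^{-m/2}\Pi_jx},\qquad x\in X_{-m}.\label{R2}
\end{gather}
\end{lem}

\begin{proof}
Let $\mu=4^j$. For complex $\zeta$ consider the map $\cT(\zeta):X_0\to Y_0^k$ given by
\[
\cT(\zeta)v=\Big((\mu+L)^{(2k+\zeta-\eta)/2-i}\,\gamma A^i(\mu+A)^{-(2k+\zeta)/2}v\Big)_{0\le i<k}.
\]

\textbf{Step 1.} We show that $\cT(0)$ has a right inverse that is bounded uniformly in $\mu$. On $\Omega$ or $\pd\Omega$ write $|v|_s=\norm v_{H^s}+\mu^{s/2}\norm v_{L^2}$. For $0\le i<k$ let
\[
\cB_{2i}=\tau_0(\rho^{-1}\cA)^i,\qquad\cB_{2i+1}=\tau_1(\rho^{-1}\cA)^i .
\]
Work in a chart in which the boundary is $\{x_d=0\}$, and let $0\le n<2k$. We apply the classical trace and extension theorems after the dilation $x\mapsto\sqrt\mu\,x$. The first gives $|\cB_nv|_{2k-n-1/2}\lesssim|v|_{2k}$. The second gives, for $g$ supported in a fixed compact subset of the chart, a function $y$ that depends linearly on $g$ and satisfies
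\[
\pd_{x_d}^iy|_{x_d=0}=\delta_{in}g\quad(i\le n),\qquad|y|_{2k}\lesssim|g|_{2k-n-1/2}.
\]
After multiplication by a cut-off, $y$ is supported in the chart. We have $\cB_iy=0$ for $i<n$ and $\cB_ny=\omega g$, where $\omega$ is the coefficient of $\pd_{x_d}^n$ in $\cB_n$. By ellipticity $|\omega|$ is bounded below. Moreover $\omega=1$ if $n=0$, $\omega\in\mathcal C^{2k-1}$ if $n=1$, and $\omega\in W^{2k-2,\infty}$ if $n\ge2$. So $1/\omega$ is a multiplier of $H^{2k-n-1/2}$ and of $L^2$. A partition of unity now gives linear operators $\mathcal E_n$ with
\[
\cB_i\mathcal E_nh=\delta_{in}h\quad(i\le n),\qquad|\mathcal E_nh|_{2k}\lesssim|h|_{2k-n-1/2}.
\]

Given $h_0,\dots,h_{2k-1}$, set $v_{-1}=0$ and $v_n=v_{n-1}+\mathcal E_n(h_n-\cB_nv_{n-1})$. Then $v=v_{2k-1}$ satisfies $\cB_nv=h_n$ for all $n$, and $|v|_{2k}\lesssim\sum_n|h_n|_{2k-n-1/2}$. Choose $h_{2i+\chi}=0$ for all $i$. Then $v\in X_{2k}$ and $\norm{(\mu+A)^kv}\lesssim|v|_{2k}$, while the traces $\gamma A^iv=\pm h_{2i+1-\chi}$ are arbitrary elements of $Y_{2k-2i-\eta}$. This gives the right inverse.

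\textbf{Step 2.} By Lemma \ref{l1}, $\cT(\zeta)$ is uniformly bounded on the lines $\operatorname{Re}\zeta=\pm\beta_0$. Test it on finite combinations of eigenfunctions of $A$ and $L$. The three lines theorem and Cauchy's estimate then give $\norm{\cT(\beta)-\cT(0)}\lesssim\beta$ for $0<\beta\le\beta_0$. We fix $\beta$ so small that $\cT(\beta)$ still has a uniformly bounded right inverse.

Suppose now that $\Pi_jv=0$. Put $s=m-2i$ and $y=A^i(\mu+A)^{-m/2}v$, so that $\norm y\le\mu^{-s/2}\norm v$. By \eqref{trace} with $c_0\mu$ in place of $\mu$,
\[
\norm{(\mu+L)^{(s-\eta)/2}\gamma y}\le C_sc_0^{(\eta-s)/2}\norm{(c_0\mu+A)^{s/2}y}\le2^{s/2}C_sc_0^{\eta/2}\norm v .
\]
So for small $c_0$ the operator $\cT(\beta)\Pi_j$ also has a uniformly bounded right inverse. Write it as $(h_i)_i\mapsto\sum_i\mathcal R_ih_i$, and define
\[
E_{j,i}=\mu^i(\mu+A)^{-m/2}\Pi_j\mathcal R_i(\mu+L)^{\ell/2-i}S_j:\ Y_0\to X_m .
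\]
Then $\gamma(\mu^{-1}A)^nE_{j,i}=\delta_{in}S_j$, $E_{j,i}=\Pi_jE_{j,i}$ and $\norm{A^{m/2}E_{j,i}}\lesssim2^{j\ell}$. We take for $R_{j,i}$ the adjoint of $E_{j,i}$.
\end{proof}

The numbers $\beta$, $m$, $\ell$ and $c_0$ are now fixed. Since $\kappa\le k-1$ and $0<\beta<\eta$,
\begin{equation}\label{room}
\sigma<\ell<2k .
\end{equation}
From \eqref{trace} with $s=m$ and $\mu=4^j$ we get
\begin{equation}\label{PB}
2^{-j\eta}\norm{P_jBh}+2^{j\ell}\norm{A^{-m/2}\Pi_jBh}\lesssim\norm{(1+4^{-j}L)^{-\ell/2}h}.
\end{equation}
For $s<\ell$ we have $\sum_{c_04^j<\lambda}4^{j(\ell-s)}\lambda^{-m}\lesssim\lambda^{-s-\eta}$, so \eqref{R2} gives
\begin{equation}\label{Rsum}
\sum_{j\ge0}4^{-js}\norm{R_{j,i}x}^2\lesssim\norm x^2_{X_{-s-\eta}},\qquad s<\ell .
\end{equation}

\subsection{Lemmas in the time variable}
Given $\delta\in(0,1]$, set
\[
a=\frac{\alpha\delta}2,\qquad t_j=4^{-j/\alpha},\qquad\omega_j(t)=t_j^{-1}(1+|t|/t_j)^{-1-a}\quad(t\in\R).
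\]
Note that $\omega_j*\omega_j\lesssim\omega_j$.

\begin{lem}\label{l3}
Let $N$ be a symbol.

\noindent{\rm(i)} If $N$ is bounded on $\cS$, then $N(\Da):L^r(0,T;Z)\to L^r(0,T;Z')$ is bounded for $1<r<\infty$.

\noindent{\rm(ii)} Suppose that, for some constant operator $N_*$ and all $z\in\cS$,
\[
\norm{N(z)}\le(1+4^{-j}|z|)^{-2/\alpha},\qquad\norm{N(z)-N_*}\le(4^{-j}|z|)^{\delta/2}.
\]
Then $N(\Da)$ is the convolution with a kernel $K$ supported in $[0,\infty)$, and $\norm{K(t)}\lesssim\omega_j(t)$.
\end{lem}

\begin{proof}
(i) After conjugation by $e^{-t}$, the operator is the Fourier multiplier with symbol $\widetilde N(\tau)=N((1+\ii\tau)^\alpha)$. By Cauchy's estimate, $\widetilde N(\tau)$ and $\tau\widetilde N'(\tau)$ are bounded. This is the hypothesis of Mikhlin's theorem for Hilbert space valued functions \cite[Theorem 6.1.6]{BL}.

(ii) For $t>0$ we have $K(t)=\frac1{2\pi\ii}\int e^{pt}N(p^\alpha)\,dp$, where the contour consists of the rays $\arg p=\pm\phi$ and $\pi/2<\phi<\min(\pi,\phi_0/\alpha)$. The first hypothesis gives $\norm{K(t)}\lesssim t_j^{-1}$. Since $\int e^{pt}dp=0$, the second gives
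\[
\norm{K(t)}\lesssim\int_0^\infty e^{ts\cos\phi}(t_js)^a\,ds\lesssim t_j^at^{-1-a}.\qedhere
\]
\end{proof}

For a sequence of scalar functions $U=(U_j)_{j\ge0}$, let $\norm U_r$ be the norm of $(\sum_j|U_j|^2)^{1/2}$ in $L^r(\R)$. Functions given on $(0,T)$ are extended by zero. The map $(U_j)\mapsto(\omega_j*U_j)$ is not bounded for $\norm\cdot_1$, and the following lemma serves as a substitute.

\begin{lem}\label{l4}
Let $1\le r<\infty$. Let $U_j\ge0$ vanish outside $(0,T)$, let $\sum_jU_j^2$ be bounded, and suppose that
\begin{equation}\label{self}
U_j\le C_0\sum_{l\ge0}2^{-\delta|j-l|}\,\omega_l*U_l,\qquad j\ge0 .
\end{equation}
Then $\norm{(\omega_j*U_j)_j}_r\le C\norm U_r$, where $C$ depends only on $C_0$, $\alpha$, $\delta$ and $r$.
\end{lem}

\begin{proof}
Let $\cM$ be the Hardy--Littlewood maximal operator and $\cM_bg=(\cM|g|^b)^{1/b}$. The Fefferman--Stein inequality \cite{FS} gives
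\begin{equation}\label{FS}
\norm{(\cM_bg_j)_j}_p\lesssim\norm{(g_j)_j}_p,\qquad0<b<\min(p,2),\quad p<\infty .
\end{equation}
Put $W_j=\omega_j*U_j$. Since $W_j\lesssim\cM U_j$, we have $\norm W_{2r}<\infty$. Also $W_j(t)=O(t_j^a|t|^{-1-a})$ for $|t|>2T$. Hence $\norm W_r<\infty$.

Let $\vartheta=a/(4+4a)$, $b=1-\vartheta$ and $c=1+\vartheta$. The form of $\omega_l$ implies $W_l(s)\le(1+|t-s|/t_l)^{1+a}W_l(t)$. Therefore
\[
W_l(s)^{c-b}\le2^{\delta|j-l|/2}(1+|t-s|/t_j)^{a/2}\,W_l(t)^{c-b}.
\]
Multiply by $\omega_j(t-s)W_l(s)^b$ and integrate in $s$. This yields
\[
\omega_j*W_l^c\lesssim2^{\delta|j-l|/2}\,W_l^{c-b}\,\cM(W_l^b)\le2^{\delta|j-l|/2}(\cM_bW_l)^c .
\]
By \eqref{self} and Minkowski's inequality,
\[
(\omega_j*U_j^c)^{1/c}\lesssim Z_j:=\sum_l2^{-\delta|j-l|/2}\cM_bW_l .
\]
Since $b+c=2$, the Cauchy--Schwarz inequality gives
\[
W_j\le(\omega_j*U_j^b)^{1/2}(\omega_j*U_j^c)^{1/2}\lesssim(\cM_bU_j)^{b/2}Z_j^{c/2}.
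\]
Now apply H\"older's inequality in $j$ and $t$, Young's inequality in $j$, and \eqref{FS}. We obtain $\norm W_r\lesssim\norm U_r^{b/2}\norm W_r^{1-b/2}$. As $\norm W_r$ is finite, the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{t1}}

The proof has five steps. The first proves (ii) and reduces (i) to smooth data. The second bounds a class of error terms by an auxiliary sequence $V$. The third proves the upper bound for $u$, and the last two prove the lower bound.

\textbf{Step 1: reduction.} Suppose that $\sigma\ge0$ and $u\in L^1(0,T;X_{-2\kappa})$. By \eqref{param}, $Bf=(\Da+A)u$ belongs to $\cD(X_{-\sigma-\eta})$. Let $g$ be a primitive of $f$ of sufficiently high order, vanishing for $t<0$. Then $g$ is continuous on $[0,T]$ with values in $Y_{\eta-2k}$, and $Bg$ is continuous with values in $X_{-\sigma-\eta}$. Since $S_jg=R_{j,0}Bg$, estimate \eqref{Rsum} gives
\begin{equation}\label{prim}
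\sup_{0<t<T}\ \sum_{j\ge0}4^{-j\sigma}\norm{S_jg(t)}^2<\infty .
\end{equation}
The sequence $\norm{S_jg(t)}$ is non-decreasing. If $\sigma=0$, it follows that $g=0$ and $f=0$. This proves (ii), because $X_{-2\kappa}$ shrinks when $\sigma$ decreases.

From now on $\sigma>0$. The sum in \eqref{prim} is then equivalent to $\norm{g(t)}^2_{Y_{-\sigma}}$, so $f\in\cD(Y_{-\sigma})$. If instead we assume $\cG_\sigma f\in L^1(0,T)$, the identity $S_jf=(\Da+4^j)g_j$ shows that $(2^{-j\sigma}S_jf)_j\in\cD(\ell^2(Y_0))$. So \eqref{prim} holds again, and $f\in\cD(Y_{-\sigma})$.

It therefore suffices to prove \eqref{main} for
\begin{equation}\label{smooth}
f\in\mathcal C_0^\infty((0,\infty);Y_{-\sigma}).
\end{equation}
Indeed, convolve $f\in\cD(Y_{-\sigma})$ with mollifiers supported in $(0,1/n)$. On $(-\infty,T)$ the result is of the form \eqref{smooth}, and $u$ and $(2^{j(2-\sigma)}g_j)_j$ are replaced by their mollifications. If one of these two objects lies in $L^r$, its mollifications converge in $L^r$. By \eqref{main} those of the other form a Cauchy sequence in $L^r$, and the limit is identified in the sense of distributions.

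We assume \eqref{smooth}. All functions below are then given by absolutely convergent Laplace inversion integrals. For $z\in\cS$, Lemma \ref{l1} gives
\[
\norm{(z+A)^{-1}Bh}^2_{X_{-2\kappa}}+\sum_j4^{j(2-\sigma)}|z+4^j|^{-2}\norm{S_jh}^2\lesssim\norm h^2_{Y_{-\sigma}} .
\]
Hence $\norm{u(t)}_{X_{-2\kappa}}$ and $\cG_\sigma f(t)$ are bounded on $(0,T)$. On this interval we put $G_j=2^{j(2-\sigma)}\norm{g_j}$, so that $\norm G_r=\norm{\cG_\sigma f}_{L^r(0,T)}$. In Lemmas \ref{l3} and \ref{l4} we take
\[
\delta=\min\big(1,\sigma,(\ell-\sigma)/2\big),
\]
which is positive by \eqref{room}.

\textbf{Step 2: smoothing families.} Let $c_1=\frac18\min(c_0,\lambda_1)$ and $\cS_j=\cS\cup\{|z|<c_14^j\}$. For $z\in\cS_j$ and $\lambda\ge2c_14^j$ we have $|z+\lambda|\asymp|z|+\lambda$. This applies to all $\lambda\ge4^{j-1}$, and to the spectrum of $A$ on the ranges of $P_j$ and $\Pi_j$. Set $S_{-1}=0$ and $Q_l=S_l-S_{l-1}$.

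Let $N_j$, $j\ge0$, be holomorphic on $\cS_j$, with values in the operators from $Y_0$ to $X_0$ or to $Y_0$. We call $(N_j)$ a \emph{smoothing family} if, for $z\in\cS_j$,
\begin{equation}\label{reg}
\norm{N_j(z)}\lesssim(1+4^{-j}|z|)^{-\ell/2},\qquad\norm{N_j(z)Q_l}\lesssim2^{-(l-j)\ell}\quad(l>j).
\end{equation}
Since $\sigma<\ell$, each $N_j$ then extends to a bounded symbol on $Y_{-\sigma}$.

Fix an integer $n\ge k+2/\alpha$ and define, on $(0,T)$,
\[
V_j=2^{-j\sigma}\norm{\varphi_j(\Da)S_jf},\qquad\text{where}\quad\varphi_j(z)=\prod_{i=0}^{n-1}(1+4^{-j-i}z)^{-1}.
\]
By partial fractions, $\varphi_j$ is a combination of the functions $4^j(z+4^{j+i})^{-1}$, $i<n$, with coefficients independent of $j$. Since $S_j=S_jS_{j+i}$, we get $V_j\lesssim\sum_{i<n}G_{j+i}$. Thus $\sum_jV_j^2$ is bounded, and
\begin{equation}\label{VG}
\norm V_r\lesssim\norm G_r .
\end{equation}
We claim that every smoothing family satisfies
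\begin{equation}\label{point}
2^{-j\sigma}\norm{N_j(\Da)f(t)}\lesssim\sum_{l\ge0}2^{-\delta|j-l|}\,\omega_l*V_l(t),\qquad0<t<T .
\end{equation}

To prove it, let $\Theta_l=1-(1-\varphi_l^2)^n$ and
\[
\Delta_l=\Theta_lS_l-\Theta_{l-1}S_{l-1}=\Theta_lQ_l+(\Theta_l-\Theta_{l-1})S_{l-1}.
\]
The operators $\Theta_l(z)S_l$ are uniformly bounded in $Y_{-\sigma}$ and converge strongly to the identity. Dominated convergence in the inversion integral therefore gives
\begin{equation}\label{series}
N_j(\Da)f=\sum_{l\ge0}N_{j,l}(\Da)\,\varphi_l(\Da)S_lf,\qquad N_{j,l}=N_j\Delta_l/\varphi_l .
\end{equation}
Write $x=4^{-l}|z|$. On $\cS_l$ we have $|\varphi_l|\asymp|\varphi_{l-1}|\asymp(1+x)^{-n}$, and $1-\varphi_l^2$ and $1-\varphi_{l-1}^2$ are $O(x)$. Hence
\[
|\Theta_l/\varphi_l|\lesssim(1+x)^{-n},\qquad|(\Theta_l-\Theta_{l-1})/\varphi_l|\lesssim x^n(1+x)^{-2n}.
\]
For $l>j$, use the second bound of \eqref{reg} on the first term of $\Delta_l$, and the first bound on the second term. For $l\le j$, use $\norm{N_j}\lesssim1$. Since $n\ge\ell/2$, we find
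\[
\norm{N_{j,l}(z)}\lesssim2^{-\ell(l-j)_+}(1+x)^{-n},\qquad z\in\cS_{\min(j,l)} .
\]
By the Schwarz lemma,
\[
\norm{N_{j,l}(z)-N_{j,l}(0)}\lesssim2^{-\ell(l-j)_+}\min\big(1,4^{(l-j)_+}x\big)\le2^{-(\ell-\delta)(l-j)_+}x^{\delta/2}.
\]
Lemma \ref{l3}(ii) shows that, on $(0,T)$, the $l$-th term of \eqref{series} has norm at most $C2^{-(\ell-\delta)(l-j)_+}2^{l\sigma}\omega_l*V_l$. By the choice of $\delta$ we have $(l-j)\sigma-(\ell-\delta)(l-j)_+\le-\delta|j-l|$. This proves \eqref{point}.

The family $(\varphi_jS_j)$ is itself smoothing. So $V$ satisfies \eqref{self}, and Lemma \ref{l4} applies to it. Together with \eqref{point} this gives, for every smoothing family,
\begin{equation}\label{err}
\big\|\big(2^{-j\sigma}\norm{N_j(\Da)f}\big)_j\big\|_r\lesssim\norm V_r .
\end{equation}

\textbf{Step 3: the upper bound.} Let $\pi_0,\dots,\pi_{k-1}$ be the Lagrange basis polynomials for the nodes $1,4,\dots,4^{k-1}$. For every $l$,
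\begin{equation}\label{lagr}
\frac1{z+\lambda}-\frac1{z+\lambda}\prod_{i<k}\frac{4^{l+i}-\lambda}{4^{l+i}+z}=\sum_{i<k}\frac{\pi_i(4^{-l}\lambda)}{z+4^{l+i}} .
\end{equation}
Indeed, both sides are polynomials in $\lambda$ of degree less than $k$, and they agree at the points $\lambda=4^{l+i}$.

Fix $j$, and let $Q_{j,j}=S_j$ and $Q_{j,l}=Q_l$ for $l>j$. By \eqref{PB},
\begin{equation}\label{PBQ}
\norm{P_jBQ_{j,l}}\lesssim2^{j\eta}2^{-(l-j)\ell},\qquad l\ge j .
\end{equation}
Write $f=\sum_{l\ge j}Q_{j,l}f$ and apply \eqref{lagr} to the $l$-th term. We obtain
\begin{equation}\label{dec}
P_ju=\sum_{l\ge j}\sum_{i<k}\pi_i(4^{-l}A)P_jBQ_{j,l}\,g_{l+i}+2^{j(\eta-2)}N_j(\Da)f,
\end{equation}
where
\[
N_j(z)=2^{j(2-\eta)}\sum_{l\ge j}(z+A)^{-1}\prod_{i<k}\frac{4^{l+i}-A}{4^{l+i}+z}\;P_jBQ_{j,l}.
\]
By \eqref{PBQ}, on $\cS_j$ the $l$-th term of $N_j(z)$ has norm at most $C2^{-(l-j)\ell}(1+4^{-l}|z|)^{-k}$. This gives the second bound of \eqref{reg}. Since $0<\ell<2k$, summation over $l$ gives the first. So $(N_j)$ is a smoothing family.

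The operators $\pi_i(4^{-l}A)P_j$, $l\ge j$, are uniformly bounded. From \eqref{dec}, \eqref{PBQ} and \eqref{param} we get
\[
\norm{P_ju}_{X_{-2\kappa}}\lesssim\sum_{l\ge j}\sum_{i<k}2^{-(l-j)(\ell+2-\sigma)}G_{l+i}+2^{-j\sigma}\norm{N_j(\Da)f}.
\]
Young's inequality in $j$, \eqref{err} and \eqref{VG} yield $\norm u_{L^r(0,T;X_{-2\kappa})}\lesssim\norm G_r$.

\textbf{Step 4: the solution controls $V$.} We prove that
\begin{equation}\label{Vu}
\norm V_r\lesssim\norm u_{L^r(0,T;X_{-2\kappa})} .
\end{equation}
With the convention $R_{j,-1}=R_{j,k}=0$, let
\[
\Lambda_{j,i}=R_{j,i}A-4^jR_{j,i-1},\qquad0\le i\le k .
\]
By \eqref{R1} and \eqref{R2},
\begin{equation}\label{Lam}
\Lambda_{j,i}A^pB=0\ \text{ on }Y_0\quad(0\le p\le k-2),\qquad\norm{\Lambda_{j,i}x}\lesssim2^{j\ell}\norm{A^{1-m/2}\Pi_jx}.
\end{equation}

We check that, for each $i$, the symbols $N_j(z)=\Lambda_{j,i}(z+A)^{-1}B$ form a smoothing family. Since $\Lambda_{j,i}=\Lambda_{j,i}\Pi_j$, they are holomorphic on $\cS_j$. By \eqref{Lam} and \eqref{PB},
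\begin{equation}\label{low}
\norm{N_j(z)h}\lesssim2^{j\ell}\norm{A^{-m/2}\Pi_jBh}\lesssim\norm{(1+4^{-j}L)^{-\ell/2}h}.
\end{equation}
This gives the second bound of \eqref{reg}, and the first one for $|z|\le4^j$. Let $|z|\ge4^j$. Expanding $(z+A)^{-1}$ in powers of $A/z$ and using \eqref{Lam}, we find
\[
N_j(z)=\Lambda_{j,i}(-A/z)^{k-1}(z+A)^{-1}B .
\]
Since $0<\eta-\beta<2$, estimate \eqref{PB} gives
\begin{equation}\label{high}
\norm{A^{-\beta/2}(z+A)^{-1}B}\lesssim\sum_{l\ge0}\frac{2^{l(\eta-\beta)}}{|z|+4^l}\lesssim|z|^{(\eta-\beta)/2-1}=|z|^{k-1-\ell/2}.
\end{equation}
Hence $\norm{N_j(z)}\lesssim2^{j\ell}|z|^{-\ell/2}$, and the family is smoothing.

On $(0,T)$ put $U_j=2^{-j\sigma}\sum_{i=0}^k\norm{\Lambda_{j,i}u}$. Applying \eqref{Rsum} with $s=\sigma$ and with $s=\sigma-2$, we get
\begin{equation}\label{Uu}
\sum_jU_j(t)^2\lesssim\norm{u(t)}^2_{X_{-2\kappa}} .
\end{equation}
By \eqref{R1} we have $R_{j,i}(\Da+A)u=R_{j,i}Bf=\delta_{i0}S_jf$. Therefore
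\[
S_jf=\sum_{i<k}(-4^{-j}\Da)^iR_{j,i}(\Da+A)u=\sum_{i=0}^k(-4^{-j}\Da)^i\Lambda_{j,i}u .
\]
Apply $\varphi_j(\Da)$ to this identity. Since $n\ge k+2/\alpha$, the symbols $(4^{-j}z)^i\varphi_j(z)$ with $i\le k$ satisfy the hypotheses of Lemma \ref{l3}(ii) up to a constant. Hence $V_j\lesssim\omega_j*U_j$. On the other hand, \eqref{point} applies to each $\Lambda_{j,i}u$, so
\[
U_j\lesssim\sum_l2^{-\delta|j-l|}\omega_l*V_l\lesssim\sum_l2^{-\delta|j-l|}\omega_l*U_l .
\]
Lemma \ref{l4} now gives $\norm V_r\lesssim\norm{(\omega_j*U_j)_j}_r\lesssim\norm U_r$. With \eqref{Uu} this proves \eqref{Vu}.

\textbf{Step 5: the lower bound.} Let $R_j=\sum_{i<k}R_{j,i}$. By \eqref{R1}, $R_j\pi(A)B=\pi(4^j)S_j$ on $Y_0$ for every polynomial $\pi$ of degree less than $k$. Define
\[
N_j(z)=4^j\big(R_j(z+A)^{-1}B-(z+4^j)^{-1}S_j\big).
\]
The operator $4^jR_j$ obeys the same bound as $\Lambda_{j,i}$ in \eqref{Lam}. So $N_j$ is holomorphic on $\cS_j$, and $\norm{N_j(z)h}\lesssim\norm{(1+4^{-j}L)^{-\ell/2}h}$ as in \eqref{low}. Expanding $(z+\lambda)^{-1}$ to order $k$ at $\lambda=4^j$, we find
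\[
N_j(z)=4^j(z+4^j)^{-k}R_j(4^j-A)^k(z+A)^{-1}B .
\]
By \eqref{R2} and \eqref{high}, $\norm{N_j(z)}\lesssim(4^{-j}|z|)^{-1-\ell/2}$ for $|z|\ge4^j$. Thus $(N_j)$ is a smoothing family. By its definition,
\[
G_j\le2^{j(2-\sigma)}\norm{R_ju}+2^{-j\sigma}\norm{N_j(\Da)f}.
\]
We bound the first term by \eqref{Rsum} with $s=\sigma-2$, and the second by \eqref{err} and \eqref{Vu}. This gives $\norm G_r\lesssim\norm u_{L^r(0,T;X_{-2\kappa})}$, and Theorem \ref{t1} is proved.\qed

\section{Proof of Theorem \ref{t2}}

\textbf{Step 1: equivalence of the norms.} For $z\in\cS$ and $\xi\ge1$ we have
\begin{equation}\label{M}
\sum_{4^j\ge\xi}\frac{4^{j(2-\sigma)}}{(|z|+4^j)^2}\asymp|M_\sigma(z,\xi)|^2 .
\end{equation}
Indeed, the sum is comparable to $\xi^{-\sigma}$ if $|z|\le4\xi$, and to $|z|^{-2}\sum_{\xi\le4^j\le|z|}4^{j(2-\sigma)}$ otherwise. The last sum produces the three cases in the definition of $M_\sigma$.

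Write $M(z)=M_\sigma(z,L)$. By \eqref{M}, it is an isomorphism from $D(L^{s})$ onto $D(L^{s+\sigma/2})$ for every $s$, and both $M$ and $M^{-1}$ are symbols. Define $K(z):Y_0\to\ell^2(Y_0)$ by
\[
K(z)h=\big(2^{j(2-\sigma)}(z+4^j)^{-1}S_jM(z)^{-1}h\big)_{j\ge0}.
\]
By \eqref{M}, $\norm{K(z)h}\asymp\norm h$ uniformly in $z\in\cS$.

To obtain a converse estimate on the finite interval $(0,T)$, we need a left inverse of $K$ that is holomorphic in $z$. For $n\in\mathbb Z$ choose left inverses $\Gamma_n$ of $K(e^n)$ with uniformly bounded norms. Let $J_n(z)$ be the diagonal operator in $\ell^2(Y_0)$ with entries $(z+4^j)/(e^n+4^j)$. Then $J_n(z)K(z)=K(e^n)M(e^n)M(z)^{-1}$. Hence
\[
\widetilde\Gamma_n(z)=M(z)M(e^n)^{-1}\Gamma_nJ_n(z)
\]
is a left inverse of $K(z)$ for all $z\in\cS$. We have $\norm{J_n(z)}\le\max(1,|z|e^{-n})$, and \eqref{M} gives $\norm{M(z)M(e^n)^{-1}}\lesssim\max(1,e^n/|z|)$. So $\norm{\widetilde\Gamma_n(z)}\lesssim e^{|n-\log|z||}$. The holomorphic functions
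\[
\psi_n(z)=\frac1{\sqrt\pi}\int_n^{n+1}e^{-(y-\log z)^2}dy
\]
satisfy $\sum_n\psi_n=1$ and $|\psi_n(z)|\lesssim e^{-(n-\log|z|)^2/2}$ on $\cS$. Consequently $\Gamma=\sum_n\psi_n\widetilde\Gamma_n$ is a bounded symbol, and $\Gamma K=I$.

Each of the two conditions in the theorem implies $f\in\cD(Y_{-\sigma})$. For the first this was shown in Step 1 of Section 3, and for the second it follows by applying $M^{-1}(\Da)$. Then $g=M(\Da)f\in\cD(Y_0)$ and $\mathbf g=(2^{j(2-\sigma)}g_j)_j$ satisfy
\[
\mathbf g=K(\Da)g,\qquad g=\Gamma(\Da)\mathbf g .
\]
Lemma \ref{l3}(i) gives the equivalence.

\textbf{Step 2: the sum spaces.} Let $b=\min(1,\sigma/2)$ and $H(z)=L^{\sigma/2}+z^bL^{\sigma/2-b}$. The symbol $H^{-1}M^{-1}$ is bounded on $Y_0$. So if $M(\Da)f\in L^r(0,T;Y_0)$, then $y=H^{-1}(\Da)f$ lies in $L^r(0,T;Y_0)$, and
\[
f=L^{\sigma/2}y+D_t^{\alpha b}L^{\sigma/2-b}y\in L^r(0,T;Y_{-\sigma})+D_t^{\alpha b}L^r(0,T;Y_{2b-\sigma}).
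\]
For $\sigma\ne2$ the symbols $M(z)L^{\sigma/2}$ and $z^bM(z)L^{\sigma/2-b}$ are bounded, which gives the opposite inclusion.

Finally let $\sigma=2$, and let $h$ be a unit eigenvector of $L$ with eigenvalue $\xi$. For scalar $y\in L^r(0,T)$, the datum $f=(\Da+\xi)y\,h$ belongs to the sum space, and
\[
g_j=\big(y-(4^j-\xi)\,e_{4^j}*y\big)h\qquad\text{for }4^j\ge\xi .
\]
If all these data had $\cG_2f\in L^r(0,T)$, the closed graph theorem would give $\norm{\cG_2f}_{L^r}\lesssim\norm y_{L^r}$. Take $y(t)=e^{\ii\tau t}$ and let $\tau\to\infty$. By the Riemann--Lebesgue lemma, $\norm{g_j(t)}\to1$ for every $t$ and every such $j$. So $\cG_2f(t)\to\infty$, which contradicts Fatou's lemma.\qed

\section{Proof of Theorems \ref{t3} and \ref{t4} and of Corollary \ref{cor}}

We use the expansion \cite[Theorem 1.4]{P}, valid for $0<\alpha<2$,
\begin{equation}\label{ML}
E_{\alpha,b}(-x)=\frac1{\Gamma(b-\alpha)\,x}+O(x^{-2}),\qquad x\to+\infty ,
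\end{equation}
where $\Gamma$ now denotes Euler's function. In particular $|e_\lambda(t)|\lesssim t^{\alpha-1}(1+\lambda t^\alpha)^{-2}$.

\subsection{Proof of Theorem \ref{t3}}
\textbf{Step 1: sufficiency.} By Lemma \ref{l1}, the norm of $\Phi=\rho^{-1}F+Bf$ in $L^r(0,T;X_{-2\kappa-2})$ is bounded by the right-hand side of \eqref{west}. For $1<r<\infty$ we apply Lemma \ref{l3}(i) to the bounded symbol $A(z+A)^{-1}$.

For the endpoints, let $\Phi_j(t)=\norm{P_j\Phi(t)}_{X_{-2\kappa-2}}$. Since $\int_0^\infty\norm{Ae_A(t)P_j}\,dt\lesssim1$, we have $\norm{P_ju}_{L^r(0,T;X_{-2\kappa})}\lesssim\norm{\Phi_j}_{L^r}$. Hence
\[
\norm u_{L^1(0,T;X^w)}\lesssim\int_0^T\sum_jw_j\Phi_j\,dt,\qquad\norm u^2_{L^\infty(0,T;X^w)}\lesssim\sum_jw_j^2\norm{\Phi_j}^2_{L^\infty}.
\]
If $w\in\ell^2$, these two bounds give \eqref{west} for $r=1$ and $r=\infty$.

\textbf{Step 2: test data.} Since $d\ge2$, in a chart of $\pd\Omega$ we can form $g=\zeta(y)e^{\ii2^jy_1}$ with a fixed smooth cut-off $\zeta\not\equiv0$. Then $\norm g_{Y_s}\asymp2^{js}$ for $s=0,1,2$. If $L$ has no eigenvalue in $[4^{j-n_0},4^{j+n_0}]$, then
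\[
\norm g_{Y_1}\le2^{j-n_0}\norm g_{Y_0}+2^{-j-n_0}\norm g_{Y_2}\lesssim2^{j-n_0}.
\]
This is impossible for a large fixed integer $n_0$. So for every $j\ge n_0$ there is a unit eigenvector $h_j$ of $L$ with eigenvalue in $[4^{j-2n_0},4^j]$. As $h_j\perp h_l$ for $|j-l|>2n_0$,
\begin{equation}\label{bessel}
\Big\|\sum_jy_j2^{j\sigma}h_j\Big\|_{Y_{-\sigma}}\lesssim\norm{(y_j)}_{\ell^2}.
\end{equation}

Let $\Pi_j'=\one_{(c_04^j,4^{j+n_1}]}(A)$. By \eqref{R1}, \eqref{R2} and \eqref{PB},
\[
1=\norm{R_{j,0}Bh_j}\le C2^{-j\eta}\norm{\Pi_j'Bh_j}+C2^{-n_1\ell},
\]
with $C$ independent of $n_1$. Fix $n_1$ so that the last term is at most $\frac12$. By \eqref{param} and the assumption on $w_{j+1}/w_j$, the vectors $x_j=2^{j\sigma}Bh_j$ then satisfy $\norm{\Pi_j'x_j}_w\gtrsim4^jw_j$.

Choose $c\in(0,T)$ so small that $E_{\alpha,\alpha}(-x)\ge1/(2\Gamma(\alpha))$ for $0\le x\le c^\alpha4^{n_1}$. Then $e_\lambda(t)\gtrsim t^{\alpha-1}$ for $0<t<ct_j$ and $0<\lambda\le4^{j+n_1}$. The intervals $I_j=(ct_{j+1},ct_j)$ are disjoint, and $|I_j|\asymp t_j$. For $t\in I_j$ we obtain
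\begin{equation}\label{three}
t_j\norm{e_A(t)x_j}_w\gtrsim w_j,\qquad\Big\|\int_0^te_A(s)x_j\,ds\Big\|_w\gtrsim w_j,\qquad\Big\|\int_{I_j}e_A(s)x_j\,ds\Big\|_w\gtrsim w_j .
\end{equation}

\textbf{Step 3: necessity.} Assume \eqref{west} for $F=0$. If $1<r<\infty$, take $f=\one_{(0,ct_j)}2^{j\sigma}h_j$. The second bound in \eqref{three} gives $w_j\lesssim1$.

In the two remaining cases, sums run over $n_0\le j\le J$ with $J$ arbitrary, and $\epsilon_j=\pm1$ are signs. Let $r=1$. Take $f=n\one_{(0,1/n)}h$ and let $n\to\infty$. Fatou's lemma gives
\[
\int_0^T\norm{e_A(t)Bh}_w\,dt\lesssim\norm h_{Y_{-\sigma}} .
\]
Apply this to $h=\sum_j\epsilon_jw_j2^{j\sigma}h_j$ and average over the signs. In any normed space, the average of $\norm{\sum_j\epsilon_jy_j}$ is at least $\max_j\norm{y_j}$. So \eqref{three} and \eqref{bessel} give
\[
\sum_jw_j^2\lesssim\sum_jw_j\int_{I_j}\norm{e_A(t)x_j}_w\,dt\lesssim\Big(\sum_jw_j^2\Big)^{1/2}.
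\]
Letting $J\to\infty$, we conclude that $w\in\ell^2$.

Let $r=\infty$, and take $f(t)=\sum_j\epsilon_j\one_{I_j}(T-t)2^{j\sigma}h_j$. Its norm in $L^\infty(0,T;Y_{-\sigma})$ is bounded independently of $J$ and of the signs. The Fourier coefficients of $u$ are continuous on $[0,T]$, so \eqref{west} and Fatou's lemma give $\norm{u(T)}_w\lesssim1$. The average of $\norm{u(T)}_w^2$ over the signs equals $\sum_j\norm{\int_{I_j}e_A(s)x_j\,ds}_w^2$. By \eqref{three}, $w\in\ell^2$.\qed

\subsection{Proof of Theorem \ref{t4}}
Let $p_i(x)=(1+x)E_{\alpha,i+1}(-x)$. Since $\alpha\ne1$, \eqref{ML} shows that $p_i$ is continuous on $[0,\infty]$ and non-zero at both ends. Let $y(t)$ and $y_i$ be the coefficients of $u(t)$ and $u_i$ along an eigenfunction of $A$ with eigenvalue $\lambda$. With $x=\lambda t^\alpha$, formula \eqref{rep} reads
\begin{equation}\label{mode}
(1+x)\,y(t)=\sum_ip_i(x)\,t^iy_i .
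\end{equation}
If $\alpha>1$, write \eqref{mode} at the times $t$ and $t/2$. This is a linear system for $(y_0,ty_1)$ with bounded coefficients and determinant
\[
\tfrac12p_0(x)p_1(2^{-\alpha}x)-p_1(x)p_0(2^{-\alpha}x).
\]
The determinant has non-zero limits at $0$ and at $\infty$. It is therefore bounded away from zero outside some interval $[x_0,x_1]\subset(0,\infty)$. If $\alpha<1$, the same is true of $p_0(x)$. When $x\in[x_0,x_1]$ we replace $t$ by $ct$, where $c>0$ is fixed with $c^\alpha x_1<x_0$. In all cases
\[
|y(t)|\lesssim\sum_i\frac{t^i|y_i|}{1+\lambda t^\alpha}\lesssim\sum_{s\in\{1,1/2,c,c/2\}}|y(st)| .
\]
Sum over the eigenfunctions, and split $(0,T)$ into the intervals $(Tt_{j+1},Tt_j)$. This gives
\[
\norm u_{L^r(0,T;X_{-2\kappa})}\asymp\sum_i\Big\|\big(4^{j(1-b_i)}\norm{(4^j+A)^{-1}u_i}_{X_{-2\kappa}}\big)_{j\ge0}\Big\|_{\ell^r},
\]
where the two sides may be infinite.

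It remains to identify the norms on the right. With $v_l=\norm{P_lv}_{X_{-2\kappa}}$,
\[
4^{j(1-b)}\norm{(4^j+A)^{-1}v}_{X_{-2\kappa}}\asymp\Big(\sum_l\big(4^{-b(j-l)_+-(1-b)(l-j)_+}\,4^{-lb}v_l\big)^2\Big)^{1/2}.
\]
If $b<1$, the term $l=j$ and Young's inequality show that the $\ell^r$ norm of this sequence is equivalent to $\norm v_{\cI_b}$. If $b=1$, the terms $l\ge j$ give $\norm v_{\cI_1}$, and by Young's inequality the others contribute at most $C\norm{(4^{-l}v_l)_l}_{\ell^r}\le C\norm v_{\cI_1}$. If $b>1$, the left-hand side decreases geometrically in $j$, and its first term is equivalent to $\norm v_{X_{-2\kappa-2}}$.\qed

\subsection{Proof of Corollary \ref{cor}}
The estimate follows by linearity from Theorems \ref{t1}, \ref{t3} and \ref{t4}.

By the closed graph theorem, \eqref{KYconc} holds with $\varepsilon=0$ for all data \eqref{KYdata} if and only if the corresponding estimate holds for each datum separately. For $f$ and $F$, Theorem \ref{t3} with $w_j=1$ shows that this means $r>1$. For $u_i$, Theorem \ref{t4} shows that it means the continuous embedding $D(A^{-\kappa-\min(1,b_i)})\subset\cI_{b_i}$.

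This embedding is trivial if $b_i>1$. If $b_i<1$ it amounts to $\ell^2\subset\ell^r$, that is $r\ge2$, because infinitely many $P_j$ are non-zero. If $b_i=1$ it fails, because on the range of $P_l$ the ratio of the two norms is comparable to $(l+1)^{1/r}$. Inserting $b_i=(i+1/r)/\alpha$ gives the two cases of the corollary.\qed

\end{document}
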